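\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Pol}{\mathrm{Pol}}

\title{Smooth Hopf brushes and joint integrability of $uu$-states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the dichotomy of Eskin, Potrie and Zhang for $uu$-states in dimension 3. When quantitative non-integrability fails, the strong stable leaves through a strong unstable leaf form a smooth surface, and these are the surfaces required. One clause of the original statement is obtained only for the stable pairs seen by the measure. An example shows that the result from which the unrestricted clause was deduced is false.
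\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a $C^\infty$ diffeomorphism of a closed 3-manifold $M$ which is \emph{partially hyperbolic}. Thus $Df$ preserves a continuous splitting $TM=E^u\oplus E^c\oplus E^s$ into lines, and some iterate expands $E^u$, contracts $E^s$, and acts on $E^c$ at a rate which is pointwise strictly between the other two. We write $\cW^u,\cW^s$ for the foliations tangent to $E^u,E^s$, and $W^u_\rho(x),W^s_\rho(x)$ for their pieces of size $\rho$ around $x$.

A \emph{$uu$-state} is an ergodic probability measure whose conditional measures on $\cW^u$ are absolutely continuous. Katz \cite{Katz} proved that a $uu$-state with positive center exponent is physical if it satisfies a quantitative non-integrability condition (QNI). Eskin, Potrie and Zhang \cite{EPZ} described the failure of QNI by the following notion, to which we add a parameter $\cR$.

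\begin{defi}\label{d.ji}
Let $\Lambda$ be compact and invariant, and let $\cR\subset\Lambda\times\Lambda$. The set $\Lambda$ is \emph{jointly integrable up to order $\ell$ along $\cR$} if there are $\rho>0$ and $C^\ell$ surfaces $S_x$, depending continuously on $x\in\Lambda$, such that:
\begin{enumerate}
\item $S_x$ contains $W^u_\rho(x)$ and $W^s_\rho(x)$;
\item $\cW^s(z)$ is tangent to order $\ell$ to $S_x$ at each $z\in W^u_\rho(x)\cap\Lambda$;
\item $\cW^u(y)$ is tangent to order $\ell$ to $S_x$ at each $y\in W^s_\rho(x)$ with $(x,y)\in\cR$.
\end{enumerate}
\end{defi}

Tangency to order $\ell$ means that the distance to $S_x$ is $O(t^\ell)$ at arc length $t$ from the point. For an invariant measure $\mu$, let $\mu^s_x$ and $\mu^u_x$ be its conditional probabilities on $W^s_1(x)$ and $W^u_1(x)$. The set of \emph{stable pairs seen by $\mu$} is the compact set
\[
\cR_\mu=\supp\int\delta_x\otimes\mu^s_x\,d\mu(x)\subset M\times M .
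\]

\begin{theorem}\label{t.main}
Let $\mu$ be a $uu$-state of $f$ with positive center Lyapunov exponent. Either $\mu$ is physical, or $\supp\mu$ is jointly integrable up to every order along $\cR_\mu$. In the second case a single continuous family of $C^\infty$ surfaces works for all orders, and $S_x$ contains $W^s_\rho(z)$ for every $z\in W^u_\rho(x)$.
\end{theorem}

The last sentence goes beyond \cite[Theorem 1.2]{EPZ}. In one respect, however, we fall short of that theorem: it is stated with $\cR=\Lambda\times\Lambda$, and \emph{we do not prove {\upshape(iii)} for pairs outside $\cR_\mu$}. The two forms agree when $\cR_\mu$ contains all the local stable pairs of $\supp\mu$, for instance when the stable conditional measures have full support in their leaves.

In \cite{EPZ} the unrestricted form is deduced from Theorem 2.30 there, which asserts it for every fully supported non-degenerate measure without QNI. Appendix \ref{a.example} gives a counterexample to that assertion. The step that fails is in the proof of \cite[Lemma 8.2]{EPZ}, which passes from the supports of the conditional measures to all of $\Lambda$. For a $uu$-state this step is valid on the unstable side, but we see no justification on the stable side. Our example is not a $uu$-state, so it leaves the unrestricted clause open.

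As in \cite{EPZ}, the theorem of Katz is an input, and the work lies in analyzing the failure of QNI. We use templates, which are due to Tsujii and Tsujii--Zhang \cite{Ts,TZ}. From \cite{EPZ} we keep the induction on their order, their polynomial normal form, the comparison with rational functions, and a density point argument. All of this is proved here. We do not treat the non-uniformly hyperbolic results of \cite{EPZ}. The proof is shorter for three reasons.
\begin{itemize}
\item We normalize the numerator and denominator of a rational function together. One limit of polynomials then replaces the estimates of \cite[\S\S5--6]{EPZ}.
\item The surfaces need not be built by Whitney extension. We show that the \emph{Hopf brush} of \cite[Remark 2.17]{EPZ} is itself smooth.
\item Two brushes which almost share $\ell+1$ nearby leaves osculate in the limit. This replaces the stable charts and the compatibility analysis of \cite[\S7]{EPZ}.
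\end{itemize}
For the second point we use a telescoping series as in Sternberg linearization, and polynomial approximation as in Journ\'e's lemma \cite{Jou}. The third uses a zero--one law, which has a first order analogue in \cite{ALOS}. A related gain of regularity for conservative systems is in \cite{LXZ}.

\section{Setting and main technical result}

\subsection{Standard facts}
Fix a smooth metric and constants $\theta<1<K$ with
\[
\|Df|_{E^s}\|\le\theta,\qquad\|Df^{-1}|_{E^u}\|\le\theta,\qquad\|Df^{\pm1}\|\le K .
\]
We scale the metric so that the bundles are almost constant on balls of radius $100K$. Pieces of leaves of that size are then almost straight. We use four classical facts.

\begin{enumerate}[label=(F\arabic*)]
\item For $*=u,s$ there are $C^\infty$ parametrizations $\Phi^*_x:\R\to\cW^*(x)$, with $\Phi^*_x(0)=x$ and unit speed at $0$, in which $f$ is linear. They depend continuously on $x$ in the $C^\infty$ topology, and two parametrizations of one leaf differ by an affine map \cite{KL,KK}. We set $W^*_\rho(x)=\Phi^*_x((-\rho,\rho))$.
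\item The bundle $E^{cu}=E^c\oplus E^u$ is $C^\infty$ along unstable leaves, with uniformly bounded derivatives, by the $C^r$ section theorem \cite[\S3]{HPS}.
\item There is $\gamma>0$ such that the projection along stable leaves of bounded length onto a smooth transverse disc is $\gamma$-H\"older, uniformly over compact families of discs \cite{PSW}.
\item The support of a $uu$-state is a union of unstable leaves, and $\mu^u_x$ is normalized Lebesgue measure in the parameter $\Phi^u_x$ \cite[\S11]{BDV}. If the center exponent is positive, the measures $\mu^s_x$ have no atoms, because the entropy is positive \cite{LY}.
\end{enumerate}

These parametrizations, and the charts below, depend on orientations of the bundles at $x$. Reversing an orientation only changes the sign of a coordinate, so we suppress this choice. The letter $C$ denotes constants independent of the points involved and of $k,n,\rho$.

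\subsection{Quantitative non-integrability}
Given $x$ and $k\ge1$, put $x^\pm=f^{\pm k}x$. For $y\in W^s_1(x^-)$ and $z\in W^u_1(x^+)$, let
\[
\gap(y,z)=\dist\bigl(W^u_1(f^ky),\,W^s_1(f^{-k}z)\bigr).
\]

\begin{defi}[{\cite[Definition 2.8]{EPZ}}]
An ergodic measure $\mu$ has \emph{QNI} if there is $\alpha>0$ such that for each $\varepsilon>0$ some set $\cP$ with $\mu(\cP)>1-\varepsilon$ has the following property. For each $\nu>0$ there are $C>0$ and $k_0$ such that, if $k\ge k_0$ and $x,x^+,x^-\in\cP$, then
\[
\mu^s_{x^-}\Bigl\{y:\ \mu^u_{x^+}\{z:\gap(y,z)>Ce^{-\alpha k}\}>1-\nu\Bigr\}>1-\nu .
\]
\end{defi}

\begin{theorem}[Katz \cite{Katz}, in the form quoted in \cite{EPZ}]\label{t.katz}
A $uu$-state with positive center exponent and QNI is an SRB measure.
\end{theorem}

From now on $\mu$ is a $uu$-state whose stable conditional measures have no atoms, and $\Lambda=\supp\mu$. The failure of QNI is used only through the next lemma.

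\begin{lemma}\label{l.quad}
Suppose that QNI fails. Let $X$ have full measure, let $\alpha>\log K$, and put $\eta_k=2(Ke^{-\alpha})^k$. There are $\nu>0$ and, for a sequence of integers $k\to\infty$, points $x_k\in\Lambda$, sets $Y_k\subset W^s_1(x_k^-)\cap\Lambda$, and sets $Z(y)\subset W^u_1(x_k^+)$ for $y\in Y_k$, such that:
\begin{enumerate}
\item $x_k^\pm$ converges to a point $x^\pm_\infty\in X$, and $\mu^s_{x_k^-}\to\mu^s_{x^-_\infty}$ weakly;
\item $\mu^s_{x_k^-}(Y_k)\ge\nu$ and $\mu^u_{x_k^+}(Z(y))\ge\nu$;
\item for $z\in Z(y)$ there are $w\in W^s_1(f^{-k}z)$ and $w'\in W^u_1(f^ky)$ such that, for all $|i|\le k$,
\[
\dist(f^iw,f^iw')\le\eta_k,\qquad f^iw\in W^s_{10}(f^{i-k}z),\qquad f^iw'\in W^u_{10}(f^{i+k}y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lusin's theorem there are compact sets $\cP\subset X\cap\Lambda$, of measure arbitrarily close to $1$, on which $\mu^s_x$ is continuous and gives full mass to $\Lambda$. Negate the definition for this $\alpha$, such a set $\cP$, and $C=1$. After extracting a subsequence we get (i) and (ii), with $\gap(y,z)\le e^{-\alpha k}$ on $Z(y)$.

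Choose $w,w'$ at distance at most $2e^{-\alpha k}$. This gives the first bound in (iii). For $0\le i\le k$, apply $f^i$ to the almost closed quadrilateral with vertices $w',f^ky,x_k,f^{-k}z,w$. The two stable sides, and the unstable side through $f^ix_k$, have length at most $2$. So the ends of the fourth side are at distance at most $7$. By induction on $i$ that side is almost straight and has length at most $8$. Negative $i$ is symmetric.
\end{proof}

\subsection{Hopf brushes}
The \emph{brush} $B_x$ is the topological surface parametrized by the continuous, locally injective map
\[
\Psi_x(t,s)=\Phi^s_{\Phi^u_x(t)}(s).
\]
Germs of $B_x$ always refer to this parametrization. We have $f(B_x)=B_{fx}$, and $B_z=B_x$ for $z\in\cW^u(x)$.

We say that \emph{the brushes are smooth} if, for all $\ell$ and $R$, the brush $B_x$ is a $C^\ell$ graph near $\Psi_x(t,s)$, with size and norm controlled uniformly for $x\in\Lambda$ and $|s|\le R$. Since $\Psi_x$ is continuous in $x$, the brushes then vary continuously in the $C^\infty$ topology.

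Assume this, and let $x,y\in\Lambda$ lie on one stable leaf. Both $B_x$ and $B_y$ contain that leaf, as the curve $t=0$. Write $x\sim_\ell y$ if they have the same $\ell$-jet at each of its points. This is an $f$-invariant equivalence relation. It is closed on pairs at bounded distance in the leaf.

\begin{theorem}\label{t.tech}
The measure $\mu$ fails to have QNI if and only if the brushes are smooth and $x\sim_\ell y$ for all $\ell$ and all $(x,y)\in\cR_\mu$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t.main}]
An SRB measure without zero exponents is physical \cite{PS}. If $\mu$ is not physical, then QNI fails by Theorem \ref{t.katz}, and Theorem \ref{t.tech} applies by (F4). Let $S_x$ be the piece of $B_x$ at $x$ which, in exponential coordinates, is a graph over a small disc of fixed radius in $E^u(x)\oplus E^s(x)$. For small $\rho$ it contains $W^s_\rho(z)$ for all $z\in W^u_\rho(x)$. This gives (i) and (ii) of Definition \ref{d.ji}. Item (iii) holds because $\cW^u(y)\subset B_y$ and $x\sim_\ell y$.
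\end{proof}

\subsection{Charts and templates}
\begin{defi}
\emph{Charts of order $j\ge1$} are embeddings $\imath_x(t,c,s)$, $x\in\Lambda$, of a fixed neighborhood of $[-2,2]\times\{(0,0)\}$ into $M$, continuous in $x$ in the $C^\infty$ topology, such that:
\begin{enumerate}
\item $\imath_x(t,0,0)=\Phi^u_x(t)$;
\item $\partial_c\imath_x(t,0,0)\in E^{cu}$, and for $t=0$ this is a unit vector orthogonal to $E^u$;
\item the local stable leaf through $(t,0,0)$ has the form
\begin{equation}\label{e.template}
s\mapsto\bigl(t+O(s),\ T_x(t)s^j+O(s^{j+1}),\ s\bigr).
\end{equation}
\end{enumerate}
The function $T_x$ is the \emph{template}.
\end{defi}

By (F1), $T_x(t)$ is continuous in $(x,t)$ and the error terms are uniform. Theorem \ref{t.tech} is proved in \S\ref{s.contact} from the following two statements.

\begin{prop}\label{p.charts}
If QNI fails, there are charts of every order.
\end{prop}

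\begin{prop}\label{p.smooth}
If there are charts of every order, the brushes are smooth.
\end{prop}

\section{Polynomial templates: proof of Proposition \ref{p.charts}}

Let $(e_1,e_2,e_3)$ be an orthonormal frame along the unstable leaf with $e_1\in E^u$ and $e_2\in E^{cu}$. By (F2), the maps $\exp_{\Phi^u_x(t)}(ce_2+se_3)$ are charts of order $1$.

Suppose that charts of order $j$ are given. We will arrange that the templates are polynomials of bounded degree. Replacing $c$ by $c-T_x(t)s^j$ then gives charts of order $j+1$.

Let $\Pol_d$ denote the polynomials of degree less than $d$. If $E\subset[-2,2]$ has measure $|E|\ge\nu$, Lagrange interpolation at $d$ well separated points of $E$ gives
\begin{equation}\label{e.lagrange}
\|V\|_{C^1([-2,2])}\le C(d,\nu)\sup_E|V|\qquad(V\in\Pol_d).
\end{equation}

\subsection{The transformation law}
\begin{lemma}\label{l.law}
Let $F=(F_1,F_2,F_3)$ be either $\imath_{fx}^{-1}\circ f\circ\imath_x$, or $\imath_z^{-1}\circ\imath_x$ with $z\in W^u_1(x)$. Let $T$ and $T'$ be the templates of the source and target charts. Then $F_2(t,0,s)=O(s^j)$, and
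\[
T'(F_1(t,0,0))=a(t)T(t)+b(t),
\]
where $a$ and $b$ are smooth and $a$ does not vanish.
\end{lemma}

\begin{proof}
The map $F$ preserves the $t$-axis and the plane field $ds=0$ along it. So on the axis $F_2=F_3=\partial_cF_3=0$, while $\partial_cF_2$ and $\partial_sF_3$ do not vanish. Suppose that $F_2(t,0,s)=b_i(t)s^i+O(s^{i+1})$ with $1\le i\le j$, which is true for $i=1$. Along the curve \eqref{e.template},
\[
F_3=\partial_sF_3\,s+O(s^2),\qquad F_2=b_i(t)s^i+\partial_cF_2\,T(t)s^j+O(s^{i+1}),
\]
with derivatives taken at $(t,0,0)$. The image is a stable leaf, so $F_2=T'F_3^j+O(s^{j+1})$. If $i<j$ this forces $b_i\equiv0$, and we can increase $i$. For $i=j$ it is the stated law, with $a=\partial_cF_2/(\partial_sF_3)^j$ and $b=b_j/(\partial_sF_3)^j$.
\end{proof}

Put $r_i=r_i(x)=\|Df^{-i}|_{E^u(x)}\|\in[K^{-i},\theta^i]$. The lemma gives
\[
T_x(t)=a_x(t)\,T_{f^{-1}x}(r_1t)+b_x(t)\qquad(|t|\le2),
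\]
with $a_x$ and $b_x$ continuous in $x$ in the $C^\infty$ topology. We make two changes of coordinates, both of which preserve the order of the charts.

First, divide $c$ by the product $\prod_{i\ge0}a_{f^{-i}x}(r_it)/a_{f^{-i}x}(0)$, which converges in $C^\infty$. This divides $T_x$ by the same product and makes $a_x$ independent of $t$. Fix $A>1$ bounding all $|a_x|$, and $m$ with $A\theta^m<1$. Write $a_x^{(n)}=\prod_{i=0}^{n-1}a_{f^{-i}x}$.

Second, let $\hat b_x$ be $b_x$ minus its Taylor polynomial of degree $m-1$ at $0$. Each derivative of $t\mapsto\hat b_{f^{-i}x}(r_it)$ is $O(\theta^{mi})$, so
\[
\beta_x(t)=\sum_{i\ge0}a^{(i)}_x\,\hat b_{f^{-i}x}(r_it)
\]
converges in $C^\infty$. Replacing $c$ by $c-\beta_x(t)s^j$ replaces $T_x$ by $T_x-\beta_x$, and $b_x$ by $b_x-\hat b_x\in\Pol_m$. Iterating the new law gives
\begin{equation}\label{e.law}
T_x(t)-a_x^{(n)}\,T_{f^{-n}x}(r_nt)\in\Pol_m,\qquad|a^{(n)}_x|\le A^n .
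\end{equation}

\subsection{One template is rational on a set of positive measure}
Let $X$ be the set of $x\in\Lambda$ such that $\mu^s_x$ has no atoms and Lebesgue almost every point of $\cW^u(x)$ has $\omega$-limit set $\Lambda$. It has full measure.

\begin{lemma}\label{l.rational}
For some $x\in X$, the template $T_x$ agrees with a rational function on a subset of $(-1,1)$ of positive measure.
\end{lemma}

\begin{proof}
Choose $\epsilon\in(0,1)$, and then $d$ and $\alpha$, so that
\begin{equation}\label{e.constants}
(AK/\theta)^\epsilon\,\theta<1,\qquad A\,\theta^{\epsilon d}K^{2j}<1,\qquad AK^{2j+1}e^{-\alpha}<1 .
\end{equation}
Apply Lemma \ref{l.quad}. Since $\mu^s_{x^-_\infty}$ has no atoms, we can pick $y_k\in Y_k$ at distance at least $C^{-1}$ from $x_k^-$. We work $n=\lceil\epsilon k\rceil$ steps before $x_k^+$, and put
\[
p=f^{-n}x_k^+,\qquad q=f^{2k-n}y_k\in\cW^s(p),\qquad r=r_n(x_k^+).
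\]
Then $C^{-1}K^{-2k}\le\dist(p,q)\le C\theta^k=o(r)$.

In the chart $\imath_p$, the local unstable leaf of $q$ is a graph $(t,Q(t),P(t))$ over $|t|\le1$. The derivatives of $P$ and $Q$ are bounded independently of $k$. Evaluating at $q$ and using \eqref{e.template}, we find
\[
N:=\max_{|t|\le2}\bigl(|P(rt)|^j+|Q(rt)|\bigr)\ge C^{-1}K^{-2jk}.
\]
Let $U,V\in\Pol_d$ be the Taylor polynomials at $0$ of $P(rt)^j/N$ and $Q(rt)/N$. On $[-2,2]$ the errors are $O(r^d/N)=o(A^{-n})$, by \eqref{e.constants}. Hence $\max(|U|+|V|)\to1$, and $U,V$ are bounded in $C^1$.

The set $E_k=(\Phi^u_{x_k^+})^{-1}Z(y_k)$ has measure at least $2\nu$. Let $t\in E_k$. By Lemma \ref{l.quad}(iii), the stable leaf through $(rt,0,0)$ has a point with $|s|\le C\theta^{k-n}$ which is $C\eta_k$-close to a point $(rt',Q(rt'),P(rt'))$ of the graph. Note that $\eta_k\le2\theta^k$. So \eqref{e.template} gives
\begin{gather*}
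|t-t'|\le CK^n\theta^{k-n},\\
\bigl|Q(rt')-T_p(rt)P(rt')^j\bigr|\le C\theta^{k-n}|P(rt')|^j+C\eta_k .
\end{gather*}
Divide the second line by $N$, pass to $U$ and $V$, and replace $t'$ by $t$. By \eqref{e.constants} every error is $o(A^{-n})$. Thus
\begin{equation}\label{e.relation}
\sup_{t\in E_k}\bigl|V(t)-T_p(rt)U(t)\bigr|=o(A^{-n}).
\end{equation}
Templates are bounded, so \eqref{e.lagrange} gives $\max|V|\le C\max|U|+o(1)$. Therefore $\max|U|$ stays away from $0$.

By \eqref{e.law}, $T_{x_k^+}(t)=a^{(n)}_{x_k^+}T_p(rt)+R(t)$ with $R\in\Pol_m$. By \eqref{e.relation}, the polynomial $W=a^{(n)}_{x_k^+}V+RU\in\Pol_{d+m}$ satisfies
\[
W=T_{x_k^+}U+o(1)\quad\text{on }E_k .
\]
So $W$ is bounded, by \eqref{e.lagrange}. Along a subsequence, $U\to U_\infty\neq0$ and $W\to W_\infty$. Then $W_\infty=T_{x^+_\infty}U_\infty$ on $\limsup E_k$, which has measure at least $2\nu$.
\end{proof}

\subsection{All templates are polynomial}
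Take a density point $t_0$ of the set in Lemma \ref{l.rational}, not a pole, such that $z=\Phi^u_x(t_0)$ has $\omega$-limit set $\Lambda$. By Lemma \ref{l.law}, $T_z$ agrees with a smooth function on a set of density $1$ at $0$. On that set $T_z(t)=R_0(t)+O(t^m)$, with $R_0\in\Pol_m$. By \eqref{e.law} there are $R_n\in\Pol_m$ such that
\[
T_{f^nz}=R_n+O\bigl((A\theta^m)^n\bigr)
\]
on a subset of $[-2,2]$ whose measure tends to $4$. The $R_n$ are bounded, by \eqref{e.lagrange}.

Given $x'\in\Lambda$, choose a subsequence along which $f^nz\to x'$ and $R_n$ converges. The limit equals $T_{x'}$ almost everywhere, hence everywhere. So $T_{x'}\in\Pol_m$, and its coefficients are continuous in $x'$. This completes the induction. \qed

\section{Smoothness of the brushes: proof of Proposition \ref{p.smooth}}

Fix $\ell\ge2$. It is enough to find $\rho>0$ such that, for all $x\in\Lambda$, the set $\Sigma=\Psi_x([-\rho,\rho]^2)$ is a graph of bounded $C^{\ell-1}$ norm over a domain containing a fixed disc about $0$. Indeed, a bounded iterate of $f$ brings any point $\Psi_x(t,s)$ with $|s|\le R$ as close as we wish to the corresponding iterate of $\Phi^u_x(t)\in\Lambda$.

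\subsection{A polynomial equation at each point}
Take charts of order $L\ge2\ell$, with $L$ to be chosen, and let $h_x$ be the coordinate $c$ of $\imath_x$. Write $F_2(t,c,s)=\kappa\,c+F_2(t,0,s)$ in Lemma \ref{l.law}. On a ball of uniform radius about $x$ this gives
\[
h_{fx}\circ f=\kappa_xh_x+e_x,\qquad|\kappa_x|\ge\frac1{2K},
\]
where $\kappa_x$ and $e_x$ are bounded in $C^\infty$, and $e_x$ vanishes to order $L$ at $x$. The bound on $\kappa_x$ does not depend on $L$, because $\kappa_x(x)$ is the factor by which $Df$ acts on $E^{cu}/E^u$. We take $\rho$ small in terms of $L$.

Let $p\in\Sigma$ lie on the stable segment of $\Sigma$ through $z\in\cW^u(x)$. Put $\tau=\theta/K$, and let $D_n$ be the ball of radius $10\rho\tau^n$ about $p$. Then $\Sigma\subset D_0$, and $f^i(D_n)$ lies within $12\rho\theta^i$ of $f^iz$ for $i\le n$. On $D_n$ define
\[
H_n=\frac{h_{f^nz}\circ f^n}{\prod_{i<n}\kappa_{f^iz}\circ f^i},
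\qquad\text{so that}\qquad
H_{n+1}-H_n=\frac{e_{f^nz}\circ f^n}{\prod_{i\le n}\kappa_{f^iz}\circ f^i}.
\]
Composition with $f^i$ multiplies $C^\ell$ norms by at most $C\Gamma_0^i$, where $\Gamma_0$ depends only on $f$ and $\ell$. A derivative of order at most $\ell$ of $\prod_{i\le n}(\kappa_{f^iz}\circ f^i)^{-1}$ is a sum of at most $(n+1)^\ell$ products. In each of them at most $\ell$ factors are differentiated, and the others are bounded by $2K$. Hence there is $\Gamma\ge2K$, \emph{independent of $L$}, with
\[
\|H_{n+1}-H_n\|_{C^\ell(D_{n+1})}\le C\,\Gamma^n(\rho\theta^n)^{L-\ell}.
\]
Now choose $L$ so that $\Gamma\theta^{L-\ell}\le\tau^\ell$. The right side is then at most $C(\rho\tau^n)^\ell$.

It follows that $\|H_n\|_{C^\ell(D_n)}\le C$. Moreover, in the chart $\imath_x$, the Taylor polynomials of degree $\ell-1$ of the $H_n$ at $p$ converge to a polynomial $J_p$ with bounded coefficients, and
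\[
|J_p-H_n|\le C(\rho\tau^n)^\ell\ \text{ on }D_n,\qquad dJ_p(p)=dh_z(p)+O(\rho).
\]

Let $p'\in\Sigma\cap D_n$ lie on the stable segment through $z'\in\cW^u(x)$. For $i\le n$ we have $\dist(f^iz',f^iz)\le14\rho\theta^i$. So, by induction on $i$, the point $f^nz'$ lies on the axis of $\imath_{f^nz}$. By \eqref{e.template},
\[
|H_n(p')|\le C(2K)^n(\rho\theta^n)^L\le C(\rho\tau^n)^\ell .
\]
Taking the largest $n$ with $p'\in D_n$, or letting $n\to\infty$ if $p'=p$, we conclude that
\begin{equation}\label{e.jet}
|J_p(p')|\le C\dist(p,p')^\ell\qquad(p,p'\in\Sigma).
\end{equation}

\subsection{From the equations to the surface}
For small $\rho$, the form $dJ_p(p)$ is uniformly close to $dc$. Since $\ell\ge2$, \eqref{e.jet} shows that $\Sigma$ is the graph $c=\phi(t,s)$ of a Lipschitz function. By invariance of domain, the image of the open square $(-\rho,\rho)^2$ in the $(t,s)$-plane is open. The image of its boundary stays at distance $\rho/C$ from $0$, so the image of the open square contains the disc of that radius.

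Solve $J_p=0$ for $c$ and use \eqref{e.jet}. For each $v$ in the domain of $\phi$, we obtain a polynomial $\phi_v$ of degree less than $\ell$, with bounded coefficients, such that
\[
|\phi(v')-\phi_v(v')|\le C|v'-v|^\ell .
\]
We finish with the converse of Taylor's theorem. For nearby interior points $v,v'$, we have $|\phi_v-\phi_{v'}|\le C|v-v'|^\ell$ on the disc of radius $|v-v'|$ about $v$. By rescaling and equivalence of norms on polynomials,
\[
|\partial^a\phi_v(v')-\partial^a\phi_{v'}(v')|\le C|v-v'|^{\ell-|a|}\qquad(|a|<\ell).
\]
So the functions $v\mapsto\partial^a\phi_v(v)$ are continuous and are the successive partial derivatives of $\phi$. Thus $\phi$ is bounded in $C^{\ell-1}$. \qed

\section{Contact of the brushes: proof of Theorem \ref{t.tech}}\label{s.contact}

Suppose that QNI fails. By Propositions \ref{p.charts} and \ref{p.smooth}, the brushes are smooth. Fix $\ell$, and put
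\[
\psi(x)=\mu^s_x\{y\in\Lambda:\ y\sim_\ell x\}.
\]

\begin{lemma}\label{l.positive}
The function $\psi$ is positive on a set of positive measure.
\end{lemma}

\begin{proof}
Otherwise we can apply Lemma \ref{l.quad} with $X=\{\psi=0\}$, and with $\alpha$ so large that $\eta_k^\gamma K^{2\ell k/\gamma}\to0$. Write $x=x^-_\infty$. By weak convergence, the closed set $\bigcap_{k_0}\overline{\bigcup_{k\ge k_0}Y_k}$ has $\mu^s_x$-measure at least $\nu$. We get a contradiction by showing that each of its points $y$ satisfies $y\sim_\ell x$.

Pass to a subsequence with $y_k\in Y_k$ and $y_k\to y$. Choose $\ell+1$ points of $Z(y_k)$ at mutual distances at least $C^{-1}$, and let $z_0,\dots,z_\ell$ be their images under $f^{-2k}$. These lie on the local unstable leaf of $x_k^-$, tend to $x$, and have mutual distances at least $C^{-1}K^{-2k}$. By Lemma \ref{l.quad}(iii), each $W^s_{10}(z_i)$ passes within $\eta_k$ of a point of the local unstable leaf of $y_k$, and this point tends to $y$.

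Let $p\in\cW^s(x)$, and let $D$ be a small smooth disc through $p$ transverse to $E^s$. The stable projections to $D$ of the local unstable leaves of $x_k^-$ and $y_k$ are the curves cut on $D$ by the brushes of these points. In suitable coordinates centered at $p$, they are graphs of functions $g_k$ and $\tilde g_k$. These converge in $C^\infty$ to the functions $g$ and $\tilde g$ defined in the same way by $x$ and $y$.

The projections of the $z_i$ have abscissae $u_i\to0$. Apply (F3) to the projection onto $D$, and to the projection from $D$ onto a transverse disc containing the $z_i$. We get
\[
|(g_k-\tilde g_k)(u_i)|\le C\eta_k^\gamma,\qquad|u_i-u_{i'}|\ge C^{-1}K^{-2k/\gamma}\quad(i\ne i').
\]
So the divided differences of $g_k-\tilde g_k$ at these nodes, of orders $0,\dots,\ell$, tend to $0$. By the mean value theorem for divided differences, $g$ and $\tilde g$ have the same $\ell$-jet at $0$. As $p$ and $D$ are arbitrary, $y\sim_\ell x$.
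\end{proof}

\begin{lemma}\label{l.zeroone}
We have $\psi=1$ almost everywhere.
\end{lemma}

\begin{proof}
On a typical stable leaf the conditional measure is a Radon measure, so at most countably many classes of $\sim_\ell$ have positive mass. By the density theorem for Radon measures on $\R$, almost every $x$ with $\psi(x)>0$ is therefore a density point of its own class. Now $\psi(f^{-n}x)$ is the proportion of that class in $f^n(W^s_1(f^{-n}x))$, an interval centered at $x$ which shrinks to $x$. Hence $\psi(f^{-n}x)\to1$ on a set of positive measure, by Lemma \ref{l.positive}. Birkhoff's theorem gives $\int\psi\,d\mu=1$.
\end{proof}

The relation $\sim_\ell$ is closed, so Lemma \ref{l.zeroone} shows that it holds on all of $\cR_\mu$. This is the implication used in Theorem \ref{t.main}.

For the converse, let $(x^-,y)\in\cR_\mu$ and $z\in W^u_1(x^+)$. By (F3), the stable leaf of $f^{-2k}z$ meets a transverse disc containing $W^u_1(y)$ at a point of $B_{x^-}$ within $C\theta^{2\gamma k}$ of $y$. Since $x^-\sim_\ell y$, this point is within $C_\ell\theta^{2\gamma\ell k}$ of $W^u_1(y)$. Applying $f^k$ gives $\gap(y,z)\le C_\ell(K\theta^{2\gamma\ell})^k$ for large $k$. As $\ell$ is arbitrary, QNI fails. \qed

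\appendix
\section{Discussion of the pairs not seen by the measure}\label{a.example}

A measure is called \emph{non-degenerate} in \cite{EPZ} if its stable and unstable conditional measures have no atoms. The following statement contradicts \cite[Theorems 2.30 and 8.1]{EPZ}. It is not used in the proof of Theorem \ref{t.main}.

\begin{prop}
Some $C^\infty$ partially hyperbolic diffeomorphism of $\T^3$ has a non-degenerate ergodic measure without QNI whose support $\Lambda$ is not jointly integrable up to order $2$ along $\Lambda\times\Lambda$.
\end{prop}

\begin{proof}
Let $g$ be an automorphism of $\T^2$ with eigenvalues $\lambda>1>\lambda^{-1}$, having an invariant Cantor set $\Omega$ on which it is conjugate to the shift on pairs $(\xi,\zeta)$ of two-sided binary sequences. A suitable power of any hyperbolic automorphism will do. Let $\partial_u,\partial_s$ be unit eigenvectors. Since $\Omega$ is totally disconnected, there is a smooth real function $\varphi$ with $\partial_u\varphi=0$ and $\partial_s\varphi=\xi_0$ near $\Omega$. Put
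\[
f(p,c)=(g(p),\,c+\varphi(p)+\omega),\qquad\Lambda=\Omega\times\T .
\]
Short unstable leaves through points of $\Lambda$ are straight segments in the direction $\partial_u$. Short stable leaves through points of $\Lambda$ are straight segments in the direction $\partial_s+T\partial_c$, where
\[
T=-\sum_{n\ge0}\lambda^{-n}\xi_n .
\]

Let $\mu=\mu_0\times\mu_1\times\mathrm{Leb}$. Here $\mu_0$ is an ergodic, fully supported measure of zero entropy for $\xi$, which exists by \cite{Sig}, and $\mu_1$ is the uniform Bernoulli measure for $\zeta$. Then $\supp\mu=\Lambda$. If $\mu$ is not ergodic, then $e^{2\pi iq(\varphi+\omega)}$ is a measurable coboundary for some integer $q\neq0$. The base has only countably many eigenvalues, so this happens for only countably many $\omega$. We take any other value.

Since $\mu_0$ has zero entropy, $\xi$ is almost surely determined by its past, and also by its future. So along the stable and unstable conditional measures only $\zeta$ varies, with a Bernoulli law. In particular $\mu$ is non-degenerate, and $T$ is constant along $\mu^u_x$. For typical $y\in\cW^s(x)$ and $z\in\cW^u(x)$ near $x$, the stable segments through $x$ and $z$ are therefore parallel, and the unstable segment through $y$ meets both. The gap is zero, so QNI fails.

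Suppose that $S_x$ is a $C^2$ surface satisfying (i) and (ii) of Definition \ref{d.ji} with $\ell=2$. The slope of its tangent plane is a $C^1$ function on $\cW^u(x)$ near $x$, equal to $T$ at the points of $\Lambda$. For large $n$, changing the single digit $\zeta_n$ or $\xi_n$ moves $x$ along its unstable leaf by a non-zero distance $O(\lambda^{-n})$. Changing $\zeta_n$ leaves $T$ fixed, so the slope has derivative $0$ at $x$. Changing $\xi_n$ alters $T$ by $\lambda^{-n}$, so that derivative is not $0$. This is a contradiction.
\end{proof}

\begin{thebibliography}{ALOS}
\bibitem[ALOS]{ALOS} S. Alvarez, M. Leguil, D. Obata, B. Santiago, \emph{Rigidity of U-Gibbs measures near conservative Anosov diffeomorphisms on $\T^3$}, arXiv:2208.00126.
\bibitem[BDV]{BDV} C. Bonatti, L. D\'iaz, M. Viana, \emph{Dynamics beyond uniform hyperbolicity}, Springer, 2005.
\bibitem[EPZ]{EPZ} A. Eskin, R. Potrie, Z. Zhang, \emph{Geometric properties of partially hyperbolic measures and applications to measure rigidity}, arXiv:2302.12981.
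\bibitem[HPS]{HPS} M. Hirsch, C. Pugh, M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.
\bibitem[Jou]{Jou} J.-L. Journ\'e, \emph{A regularity lemma for functions of several variables}, Rev. Mat. Iberoamericana 4 (1988).
\bibitem[KK]{KK} B. Kalinin, A. Katok, \emph{Measure rigidity beyond uniform hyperbolicity: invariant measures for Cartan actions on tori}, J. Mod. Dyn. 1 (2007).
\bibitem[KL]{KL} A. Katok, J. Lewis, \emph{Local rigidity for certain groups of toral automorphisms}, Israel J. Math. 75 (1991).
\bibitem[Ka]{Katz} A. Katz, \emph{Measure rigidity of Anosov flows via the factorization method}, Geom. Funct. Anal. 33 (2023); arXiv:1910.14091.
\bibitem[LY]{LY} F. Ledrappier, L.-S. Young, \emph{The metric entropy of diffeomorphisms I, II}, Ann. of Math. 122 (1985).
\bibitem[LXZ]{LXZ} M. Leguil, D. Xu, J. Zhang, \emph{Extremal distributions of partially hyperbolic systems: the Lipschitz threshold}, arXiv:2604.01100.
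\bibitem[PS]{PS} C. Pugh, M. Shub, \emph{Ergodic attractors}, Trans. Amer. Math. Soc. 312 (1989).
\bibitem[PSW]{PSW} C. Pugh, M. Shub, A. Wilkinson, \emph{H\"older foliations}, Duke Math. J. 86 (1997).
\bibitem[Sig]{Sig} K. Sigmund, \emph{Generic properties of invariant measures for Axiom A diffeomorphisms}, Invent. Math. 11 (1970).
\bibitem[Ts]{Ts} M. Tsujii, \emph{Exponential mixing for generic volume-preserving Anosov flows in dimension three}, J. Math. Soc. Japan 70 (2018).
\bibitem[TZ]{TZ} M. Tsujii, Z. Zhang, \emph{Smooth mixing Anosov flows in dimension three are exponentially mixing}, Ann. of Math. 197 (2023).
\end{thebibliography}

\end{document}
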